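\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\last}{\mathsf{end}}

\title{The Gluttonous Algorithm for Steiner Forest\\ is a $(2+\sqrt5)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Steiner forest problem asks for a cheapest network joining each of a given list of terminal pairs. The \emph{gluttonous} algorithm repeatedly connects and identifies the two nearest groups of terminals that still have an unmet demand. Gupta and Kumar (2015) proved that it is a $96$-approximation, and Ahmadi et al.\ (2025) showed that its ratio is at least $8/3$.

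\medskip\noindent
We prove that the ratio is at most $2+\sqrt5<4.24$. The proof uses a potential function on a forest whose vertices carry Lipschitz heights.

\medskip\noindent
The same bound holds for the variant that contracts whole paths. We also lower the guarantee of the timed variant from $480$ to $12.48$, which improves the strictness of the associated cost shares from $2880$ to $75$.
\end{abstract}

\section{Introduction}

An instance of Steiner forest consists of a metric space and some pairs of terminals. A solution is a forest in which the two terminals of every pair are connected, and we want one of least total length. Primal-dual methods give a $2$-approximation~\cite{AKR95,GW95}, and the best ratio now known is $1.994$~\cite{AGHJM25,GT25}.

Greedy algorithms are less well understood. Always connecting the closest unconnected \emph{pair} can lose a logarithmic factor~\cite{CRV10}. The \emph{gluttonous algorithm} instead joins the two closest unsatisfied terminals, whether or not they form a pair. Gupta and Kumar~\cite{GK15} proved that it is a $96$-approximation. They considered it unlikely that their ideas would give a single-digit constant, and asked whether the ratio is $2$ or some other small number. Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi~\cite[Appendix~A.4]{AGHJM25} ruled out $2$ by proving a lower bound of $8/3$. To our knowledge the upper bound has remained $96$. We show that the ratio is indeed small.

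\begin{theorem}\label{thm:main}
For every way of breaking ties, the gluttonous algorithm is a $(2+\sqrt5)$-approximation for Steiner forest.
\end{theorem}

The worst-case ratio therefore lies between $2.66$ and $4.24$. We do not determine it exactly; in particular, whether $8/3$ is the right answer remains open.

Our analysis carries over to the two variants studied in~\cite{GK15}, for which the guarantees proved there are $96$ and $480$.

\begin{theorem}\label{thm:variants}
The path-contracting gluttonous algorithm is a $(2+\sqrt5)$-approximation. The timed gluttonous algorithm is an $(8+2\sqrt5)$-approximation.
\end{theorem}

The timed algorithm defines the cost shares that~\cite{GK15} use for stochastic Steiner forest. Theorem~\ref{thm:variants} lets us scale these shares up, making them $75$-strict rather than $2880$-strict (\S\ref{sec:shares}).

\subsection{Ideas and Techniques}

We keep the basic plan of~\cite{GK15}. Start from an optimal forest, and maintain a candidate forest for the terminals that the algorithm has not yet finished with. Identifying two terminals closes a cycle, so an edge can be deleted, and we would like this edge to pay for the merge. The difficulty is that the cycle may consist of many short edges. In~\cite{GK15} a counting argument deals with this at a loss of $48$. A further factor of $2$ is lost in arranging that merged terminals lie in the same tree.

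A cycle of many short edges has many branch vertices, and we let these vertices borrow. Each vertex $v$ has a \emph{height} $f(v)\ge0$. Heights change by at most the edge length along every edge, and they vanish at the remaining terminals. The potential is
\[
\Phi=\alpha\cdot\cost(F)-\sum_v(\deg(v)-2)f(v).
\]
Raising a branch vertex releases potential now. The loan is repaid when an incident edge is deleted, and the Lipschitz condition ensures that the edge at a leaf can always afford this.

We remove the terminals one final group at a time. If the last merge in a group $D$ happens at distance $\Delta$, then all later terminals are at distance at least $\Delta$ from $D$. This leaves room to raise a cone of height $\Delta$ around $D$. We give each terminal of $D$ a private path in the forest, and compare two modifications. One deletes the first edge of every private path. The other glues $D$ into a single vertex and breaks each resulting cycle at the first or second edge of a private path. Their average pays for all merges inside $D$. The comparison between first and second edges requires $(\alpha-1)^2\ge2(\alpha+1)$, which gives $\alpha=2+\sqrt5$. Gluing releases potential also when it joins different trees, so the extra factor of $2$ disappears.

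\subsubsection{Outline of Paper}

After related work and notation, \S\ref{sec:algo} defines the algorithm and \S\ref{sec:analysis} analyzes it. The path-contracting variant is treated in \S\ref{sec:extension}, the timed variant in \S\ref{sec:timed}, and the cost shares in \S\ref{sec:shares}.

\subsection{Related Work}

The closest work is~\cite{GK15}. From it we take the evolving candidate forest, the short-cutting of Steiner vertices of degree two, the monotonicity of merging distances, and the idea of bounding the smallest distance between active groups under an arbitrary merging rule. A height is at most the distance to the nearest terminal, so our correction term is reminiscent of the \emph{loss} of a Steiner tree used by Karpinski and Zelikovsky~\cite{KZ97} and by Robins and Zelikovsky~\cite{RZ05}. We use none of their results.

The algorithms that beat the factor $2$~\cite{AGHJM25,GT25} build on moat growing. Among other approaches, Gro\ss\ et al.~\cite{GGK18} gave a $69$-approximation by local search. Long, Mahabadi, Sarkar and Tarnawski~\cite{LMST26} use the timed gluttonous algorithm for online Steiner forest with recourse. Gholami, Hajiaghayi, Hajiaghayi and Jabbarzade~\cite{GHHJ26} showed that the \emph{online} greedy algorithm, a different rule, has competitive ratio $\Theta(\log k\log\log k)$ on $k$ pairs. They too charge against an evolving forest.

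\subsection{Preliminaries}

Let $(V,d)$ be a finite metric space, in which distinct points may be at distance zero. By duplicating points we assume that the demand pairs are disjoint. Their union $R\subseteq V$ is the set of \emph{terminals}, and $\bar u$ is the \emph{mate} of terminal $u$. Fix an optimal forest $F^\star$, which may use all of $V$, and let $\opt$ be its cost.

For a forest $F$ with nonnegative edge lengths $\ell$, we write $\cost(F)$ for its total length and $d_F$ for its path metric. Vertices in different trees are at distance $\infty$. The distance between two sets is the least distance between their members. Throughout, $\alpha:=2+\sqrt5$, so that
\begin{equation}\label{eq:alpha}
\alpha-1>2\qquad\text{and}\qquad(\alpha-1)^2=2(\alpha+1).
\end{equation}

\section{The Gluttonous Algorithm}\label{sec:algo}

We use the terminology of~\cite{GK15}. A \emph{clustering} $\C$ is a partition of $R$ into \emph{supernodes}. A supernode is \emph{active} if it contains some terminal but not that terminal's mate. Let $G_\C$ be the complete graph on $V$ in which an edge inside a supernode has length $0$ and any other edge $uv$ has length $d(u,v)$. The \emph{punctured distance} $d_\C$ is the shortest-path distance in $G_\C$.

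\begin{quote}
Begin with the clustering into singletons. As long as there are active supernodes, take two of them at minimum punctured distance, buy the edges of a shortest path between them in $G_\C$ that do not lie inside a supernode, and replace the two supernodes by their union. Return a spanning forest of the edges bought.
\end{quote}

Each supernode is connected by the bought edges, so the output is feasible.

Our analysis does not depend on which two active supernodes are merged. A \emph{merging process} is a sequence of clusterings $\C_0,\dots,\C_m$ such that $\C_0$ consists of singletons, $\C_t$ arises from $\C_{t-1}$ by merging two active supernodes, and $\C_m$ has no active supernode. The \emph{price} $\delta_t$ of step $t$ is the least punctured distance between two distinct active supernodes of $\C_{t-1}$.

\begin{theorem}\label{thm:process}
Every merging process satisfies $\sum_t\delta_t\le\alpha\cdot\opt$.
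\end{theorem}

The gluttonous algorithm spends at most $\delta_t$ in step $t$, so Theorem~\ref{thm:main} follows.

\section{The Analysis for Gluttonous}\label{sec:analysis}

Fix a merging process. We first show that its final supernodes are well separated (\S\ref{sec:mono}). We then set up the potential (\S\ref{sec:heights}) and charge the prices to it (\S\ref{sec:charging}).

\subsection{Monotonicity and Separation}\label{sec:mono}

The first claim is a form of the monotonicity property in~\cite{GK15}.

\begin{claim}\label{clm:mono}
Let $\A\subseteq\C$ be a family of supernodes at pairwise $d_\C$-distance at least $\delta$. Merge $S,S'\in\A$, turning $\C$ into $\C'$ and $\A$ into $\A'$. Then the members of $\A'$ are at pairwise $d_{\C'}$-distance at least $\delta$.
\end{claim}

\begin{proof}
A path between two distinct members of $\A'$ has an end in some $U\in\A\setminus\{S,S'\}$. Follow the path from this end until it first reaches a member of $\A$ other than $U$. No edge of this initial part lies inside $S\cup S'$. So the part has the same length in $G_{\C'}$ as in $G_\C$, and this length is at least $\delta$.
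\end{proof}

Call a supernode \emph{unfinished} if it does not belong to the final clustering $\C_m$. In a merging process these are exactly the active supernodes. Hence, using Claim~\ref{clm:mono} for the first item:
\begin{itemize}
\item[(P1)] $0\le\delta_1\le\dots\le\delta_m$.
\item[(P2)] The unfinished supernodes of $\C_{t-1}$ are at pairwise punctured distance at least $\delta_t$.
\item[(P3)] Every terminal lies in the same supernode of $\C_m$ as its mate.
\end{itemize}

Let $D_1,\dots,D_p$ be the supernodes of $\C_m$ in the order in which they were formed. Let $\Delta_j$ be the price of the step that formed $D_j$, so $\Delta_1\le\dots\le\Delta_p$. Put $X_j:=D_j\cup\dots\cup D_p$ and $X_{p+1}:=\emptyset$. Let $d_j$ be the punctured distance for the clustering that consists of $D_1,\dots,D_j$ and singletons; thus $d_0=d$.

For $s\ge0$, let $\C(s)$ be the clustering after all steps of price at most $s$. By (P2), its unfinished supernodes are at pairwise distance more than $s$. If $\Delta_j\le s$ then $D_j$ is a supernode of $\C(s)$. Otherwise $D_j$ is a union of $N_j(s)\ge2$ unfinished supernodes, and exactly $N_j(s)-1$ of the merges inside $D_j$ have price more than $s$. Therefore
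\begin{equation}\label{eq:total}
\sum_t\delta_t=\sum_{j=1}^p\int_0^{\Delta_j}\big(N_j(s)-1\big)\,ds .
\end{equation}

\begin{lemma}[Separation]\label{lem:sep}
Let $s<\Delta_j$, $u\in D_j$ and $v\in X_j$. If $d_{j-1}(u,v)\le s$, then $u$ and $v$ lie in the same supernode of $\C(s)$. In particular, $d_{j-1}(D_j,X_{j+1})\ge\Delta_j$.
\end{lemma}

\begin{proof}
Both $u$ and $v$ lie in unfinished supernodes of $\C(s)$; suppose that these differ. Walk along a shortest $u$--$v$ path in the graph defining $d_{j-1}$. Stop at the first vertex $w$ that lies in an unfinished supernode of $\C(s)$ other than that of $u$.

Suppose that an edge traversed so far lies inside some $D_i$ with $i<j$. Its first endpoint comes before $w$ and is not in the supernode of $u$, so it is in no unfinished supernode. Thus $D_i$ is a supernode of $\C(s)$, and the edge has length zero in $G_{\C(s)}$ as well. It follows that $d_{\C(s)}(u,w)\le s$, a contradiction.
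\end{proof}

\subsection{Forests with Heights}\label{sec:heights}

\begin{definition}[Heights]
A \emph{height function} on a forest $F$ is a map $f:V(F)\to\mathbb R_{\ge0}$ with $|f(v)-f(w)|\le\ell(vw)$ for every edge $vw$. The \emph{potential} of $(F,f)$ is
\[
\Phi(F,f):=\alpha\cdot\cost(F)-\sum_{v\in V(F)}(\deg(v)-2)f(v).
\]
\end{definition}

The following rules are immediate from the definition.

\begin{fact}\label{fct:moves}
\leavevmode
\begin{itemize}
\item[(a)] Deleting an edge $vw$ lowers $\Phi$ by $\alpha\ell(vw)-f(v)-f(w)$.
\item[(b)] Deleting an isolated vertex $v$ lowers $\Phi$ by $2f(v)\ge0$.
\item[(c)] Deleting a leaf $v$ together with its edge $vw$ lowers $\Phi$ by $\alpha\ell(vw)+f(v)-f(w)\ge(\alpha-1)\ell(vw)$.
\item[(d)] Short-cutting a vertex of degree two, that is, replacing its two edges by one edge of their total length, does not change $\Phi$.
\item[(e)] Raising $f(v)$ by $\varepsilon$ lowers $\Phi$ by $(\deg(v)-2)\varepsilon$.
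\item[(f)] Identifying $k\ge1$ vertices of the same height $\Delta$ that lie in different trees lowers $\Phi$ by $2(k-1)\Delta$.
\end{itemize}
\end{fact}

By (b) and (c), deleting an entire tree $T$ lowers $\Phi$ by at least $(\alpha-1)\cost(T)$.

\begin{definition}[Candidate]
A \emph{candidate} for $X\subseteq R$ is a forest with a height function, whose vertex set contains $X$, and in which every member of $X$ has height zero and degree at most one. We call the members of $X$ its terminals. All other vertices are \emph{Steiner vertices}; they need not be points of $V$. The candidate is \emph{tidy} if every Steiner vertex has degree at least three.
\end{definition}

Any candidate can be made tidy by repeatedly applying (b), (c) and (d) to Steiner vertices. This does not increase $\Phi$ and does not change the distances between terminals.

\subsection{Charging to the Potential}\label{sec:charging}

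Let $D$ be a set of terminals of a candidate $(F,f)$, and let $s\ge0$. Join $u,v\in D$ whenever $d_F(u,v)\le s$. The connected components of the resulting graph on $D$ are the \emph{$s$-classes} of $D$. The next theorem is the heart of the analysis.

\begin{theorem}[Removing a Group]\label{thm:remove}
Let $(F,f)$ be a tidy candidate for $X$, let $D\subseteq X$, and let $\Delta\ge0$. Suppose that every tree of $F$ contains a terminal of $X\setminus D$, and that $d_F(D,X\setminus D)\ge\Delta$. Let $n(s)$ be the number of $s$-classes of $D$. Then there is a tidy candidate $(F',f')$ for $X\setminus D$ such that
\begin{itemize}
\item[(a)] terminals of $X\setminus D$ that are connected in $F$ are connected in $F'$;
\item[(b)] $d_{F'}(v,w)\ge\min\{d_F(v,w),\ d_F(v,D)+d_F(D,w)\}$ for all $v,w\in X\setminus D$; and
\item[(c)] $\Phi(F,f)-\Phi(F',f')\ge\int_0^\Delta(n(s)-1)\,ds$.
\end{itemize}
\end{theorem}

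We postpone its proof to \S\ref{sec:remove} and first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
For $j=1,\dots,p+1$ we construct a tidy candidate $(F_j,f_j)$ for $X_j$ with two invariants:
\begin{itemize}
\item[(I1)] Terminals of $X_j$ that lie in the same tree of $F^\star$ lie in the same tree of $F_j$.
\item[(I2)] $d_{F_j}(v,w)\ge d_{j-1}(v,w)$ for all $v,w\in X_j$.
\end{itemize}
To get $F_1$, regard all vertices of $F^\star$ as Steiner vertices, attach each terminal to its old position by an edge of length zero, set all heights to zero, and tidy. The invariants hold, and $\Phi(F_1,f_1)\le\alpha\cdot\opt$.

Given $F_j$, call one of its trees \emph{closed} if all terminals of that tree belong to $D_j$. Delete the closed trees. Then apply Theorem~\ref{thm:remove} to the rest, with $\Delta=\Delta_j$ and with $D$ the set of remaining terminals of $D_j$. The distance hypothesis holds by (I2) and Lemma~\ref{lem:sep}. Let $(F_{j+1},f_{j+1})$ be the result. Part~(a) gives (I1). Part~(b) gives (I2), because $d_j\le d_{j-1}$ and $D_j$ has diameter zero under $d_j$.

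We now bound $N_j(s)$ for $s<\Delta_j$. By (I2) and Lemma~\ref{lem:sep}, each $s$-class of $D_j$ in $F_j$ lies inside one supernode of $\C(s)$. Each of the $N_j(s)$ supernodes in $D_j$ is active, so we can choose from it a terminal whose mate lies in another supernode. The chosen terminals are in distinct $s$-classes. None of them is in a closed tree that has only one $s$-class, since by (I1) and (P3) its mate would be in that class too. For a closed tree $T$, let $n_T(s)$ be its number of $s$-classes if that number is at least two, and let $n_T(s)=0$ otherwise. We have shown that
\begin{equation}\label{eq:count}
N_j(s)\le n(s)+\sum_{T\text{ closed}}n_T(s).
\end{equation}

List the terminals of a closed tree $T$ cyclically in depth-first order. The distances between consecutive terminals sum to at most $2\cost(T)$. If $T$ has at least two $s$-classes, then each class contains a terminal whose successor is in another class, and hence at distance more than $s$. So $n_T(s)$ is at most the number of consecutive distances that exceed $s$, and
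\[
\int_0^\infty n_T(s)\,ds\le2\cost(T)\le(\alpha-1)\cost(T).
\]
Deleting $T$ lowered $\Phi$ by at least this much. Together with \eqref{eq:count} and Theorem~\ref{thm:remove}(c), this gives
\[
\int_0^{\Delta_j}\big(N_j(s)-1\big)\,ds\le\Phi(F_j,f_j)-\Phi(F_{j+1},f_{j+1}).
\]
A tidy candidate for the empty set is the empty forest, which has potential zero. Summing over $j$ and using \eqref{eq:total} completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:remove}}\label{sec:remove}

We use induction on $|D|$. If $D=\emptyset$, take $(F',f')=(F,f)$. So assume $D\ne\emptyset$.

\paragraph{Private paths.}
Root every tree of $F$ at a terminal of $X\setminus D$. Note that a root has at most one child. Fix a linear order on $D$, and use it to break ties whenever we speak of a nearest terminal.

If a non-root vertex has a descendant in $D$ (possibly itself), its \emph{owner} is the nearest such descendant. Each $u\in D$ owns itself. If $u$ owns a vertex, then it owns all vertices between itself and that vertex. Thus the vertices owned by $u$ form an upward path starting at $u$. Extend this path by one more edge towards the root. Call the result the \emph{private path} $P_u$, and let $\last(u)$ be its last vertex.

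The private paths are edge-disjoint. Their interior vertices are Steiner vertices, and no vertex is interior to two of them. Call $u$ \emph{principal} if $\last(u)$ is a root. Each tree that meets $D$ has exactly one principal terminal, namely the owner of the root's child. Define the \emph{budget} of $u$ by
\[
b_u:=\begin{cases}
\Delta&\text{if $u$ is principal,}\\
\min\{\Delta,\ d_F(u,\last(u))+d_F(\last(u),D)\}&\text{otherwise.}
\end{cases}
\]
Roots are at distance at least $\Delta$ from $D$, and $d_F(\last(u),D)\le d_F(u,\last(u))$. So in both cases
\begin{equation}\label{eq:budget}
b_u\le2\,d_F(u,\last(u)).
\end{equation}

\begin{claim}\label{clm:higher}
If $b_u\le s<\Delta$, then there is $v\in D$ such that $d_F(u,v)\le s$ and $\last(v)$ is a proper ancestor of $\last(u)$. Consequently, $\int_0^\Delta n(s)\,ds\le\sum_{u\in D}b_u$.
\end{claim}

\begin{proof}
As $b_u<\Delta$, the terminal $u$ is not principal. Let $v$ be the terminal of $D$ nearest to $e:=\last(u)$. Then $d_F(u,v)\le d_F(u,e)+d_F(e,v)=b_u\le s$.

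Let $w$ be the lowest common ancestor of $v$ and $e$. It is not the root, since the root has only one child. Every descendant $v'\in D$ of $w$ satisfies $d_F(v',e)\le d_F(v',w)+d_F(w,e)$, with equality for $v'=v$. So a descendant that beat $v$ at $w$ would also beat it at $e$. Hence $v$ owns $w$, and $\last(v)$ is a proper ancestor of $w$, and therefore of $e$.

Now let $s<\Delta$. From each $s$-class pick a terminal $u$ for which $\last(u)$ is the fewest edges away from the root. By the first part, $b_u>s$. Thus $n(s)\le|\{u\in D:b_u>s\}|$, and we integrate.
\end{proof}

\paragraph{Paths with one edge.}
Suppose that some $P_u$ is a single edge. Delete $u$ and this edge, and tidy. By Fact~\ref{fct:moves}(c) and \eqref{eq:budget}, the potential drops by at least $b_u$. Distances between the other terminals are unchanged.

Removing $u$ from $D$ lowers $n(s)$ by at most one. For $b_u\le s<\Delta$ it does not lower $n(s)$ at all, because by Claim~\ref{clm:higher} the class of $u$ is not a singleton. So the right side of (c) drops by at most $b_u$. The induction hypothesis for $X\setminus\{u\}$ and $D\setminus\{u\}$ now gives all three conclusions.

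From now on, every private path has at least two edges. By Claim~\ref{clm:higher}, it suffices to lower the potential by $\sum_ub_u-\Delta$ while ensuring (a) and (b). For $u\in D$, let $u'$ and $u''$ be the two vertices following $u$ on $P_u$, and put
\[
x_u:=d_F(u,u'),\qquad z_u:=d_F(u,u'').
\]
The vertex $u'$ is interior to $P_u$. The vertex $u''$ is either interior to $P_u$ or equal to $\last(u)$.

\paragraph{Raising the heights.}
Define
\[
g(v):=\max\{f(v),\ \Delta-d_F(v,D)\}.
\]
This is a height function on $F$. It equals $\Delta$ on $D$, and it is zero on $X\setminus D$ because $d_F(D,X\setminus D)\ge\Delta$. For $u\in D$ and every vertex $v$ in the tree of $u$, the fact that $f(u)=0$ gives
\begin{equation}\label{eq:rise}
f(v)\le d_F(u,v)\qquad\text{and}\qquad g(v)-f(v)\ge\Delta-2\,d_F(u,v).
\end{equation}
Let $\sigma_u$ be the sum of $g(v)-f(v)$ over the interior vertices $v$ of $P_u$. Steiner vertices have degree at least three, and the terminals of $D$ have degree one. So by Fact~\ref{fct:moves}(e),
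\begin{equation}\label{eq:raise}
\Phi(F,f)-\Phi(F,g)\ge\sum_{u\in D}(\sigma_u-\Delta).
\end{equation}

\paragraph{Two ways to remove $D$.}
Starting from $(F,g)$, we construct two candidates for $X\setminus D$. Define
\begin{align*}
A_u&:=\sigma_u+\alpha x_u-g(u'),\\
B_u&:=\sigma_u+\Delta+\alpha(z_u-x_u)-g(u')-g(u''),\\
C_u&:=\sigma_u+\Delta .
\end{align*}

\emph{Pruning.} Delete every $u\in D$ together with its edge. Properties (a) and (b) clearly hold. By Fact~\ref{fct:moves}(c), deleting $u$ lowers the potential by $\alpha x_u+\Delta-g(u')$. Adding \eqref{eq:raise}, the total drop from $\Phi(F,f)$ is at least
\begin{equation}\label{eq:prune}
\sum_{u\in D}A_u .
\end{equation}

\emph{Gluing.} For each non-principal $u$, delete the edge $uu'$ if $A_u\ge B_u$, and the edge $u'u''$ otherwise. Then identify all of $D$ into a single Steiner vertex of height $\Delta$.

We check that this gives a forest. A tree with $k\ge1$ terminals of $D$ loses $k-1$ edges, so it falls into $k$ pieces. The piece of the root contains the principal terminal. Any other piece hangs below a deleted edge of some $P_u$, and it contains $u$ because no other edge of $P_u$ was deleted. Thus each piece contains exactly one terminal of $D$. The identification therefore creates no cycle and reconnects all the pieces, which gives (a). A path in the new forest either is a path of $F$ or passes through the new vertex, which gives (b).

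By Fact~\ref{fct:moves}(f), the identification lowers the potential by $2\Delta|D|-2\Delta$. Credit each $u\in D$ with $2\Delta$ of this, with its term $\sigma_u-\Delta$ in \eqref{eq:raise}, and with the drop from deleting its edge, as given by Fact~\ref{fct:moves}(a). The credit of $u$ is $A_u$ if $uu'$ was deleted, $B_u$ if $u'u''$ was deleted, and $C_u$ if $u$ is principal. So the total drop from $\Phi(F,f)$ is at least
\begin{equation}\label{eq:glue}
\sum_{u\text{ principal}}C_u+\sum_{u\text{ not principal}}\max\{A_u,B_u\}-2\Delta .
\end{equation}

\begin{lemma}\label{lem:path}
If $u$ is principal, then $A_u+C_u\ge2b_u$. Otherwise $A_u+\max\{A_u,B_u\}\ge2b_u$.
\end{lemma}

\begin{proof}
Write $x=x_u$ and $z=z_u$. Since $\sigma_u\ge g(u')-f(u')$, the bounds \eqref{eq:rise} give $A_u\ge(\alpha-1)x$ and $C_u\ge2\Delta-2x$. As $\alpha-1>2$, this settles the principal case.

Let $u$ be non-principal. We claim that
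\begin{align}
A_u&\ge b_u+(\alpha-1)x-2z,\label{eq:A}\\
B_u&\ge b_u+(\alpha-1)z-(\alpha+1)x.\label{eq:B}
\end{align}
\begin{itemize}
\item \textbf{Case I:} $u''$ is interior to $P_u$. Then $\sigma_u$ includes the rises at both $u'$ and $u''$. By \eqref{eq:rise},
\begin{align*}
A_u&\ge\alpha x-f(u')+\big(g(u'')-f(u'')\big)\ge(\alpha-1)x+\Delta-2z,\\
B_u&\ge\Delta+\alpha(z-x)-f(u')-f(u'')\ge\Delta+(\alpha-1)z-(\alpha+1)x .
\end{align*}
Both claims follow since $b_u\le\Delta$.
\item \textbf{Case II:} $u''=\last(u)$. Then $b_u\le2z$ by \eqref{eq:budget}, so \eqref{eq:A} follows from $A_u\ge(\alpha-1)x$. Moreover,
\[
g(u'')\le\max\{z,\ \Delta-d_F(u'',D)\}=\Delta+z-b_u .
\]
Hence $B_u\ge\Delta+\alpha(z-x)-x-(\Delta+z-b_u)$, which is \eqref{eq:B}.
\end{itemize}
Multiply \eqref{eq:A} by $\alpha+1$ and \eqref{eq:B} by $\alpha-1$, and add. The terms in $x$ cancel, and by \eqref{eq:alpha} so do the terms in $z$. We get
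\[
(\alpha+1)(A_u-b_u)+(\alpha-1)(B_u-b_u)\ge0 .
\]
If $A_u\ge b_u$, the lemma is immediate. Otherwise $B_u-b_u\ge\frac{\alpha+1}{\alpha-1}(b_u-A_u)\ge b_u-A_u$, so $A_u+B_u\ge2b_u$.
\end{proof}

By Lemma~\ref{lem:path}, the quantities \eqref{eq:prune} and \eqref{eq:glue} sum to at least $2\sum_ub_u-2\Delta$. So one of the two candidates lowers the potential by at least $\sum_ub_u-\Delta$. Tidying that candidate gives $(F',f')$ and proves Theorem~\ref{thm:remove}.\qed

\medskip
When $b_u=\Delta$, $x_u=\Delta/(\alpha-1)$ and $z_u=\Delta/2$, the right sides of \eqref{eq:A} and \eqref{eq:B} both equal $b_u$. These estimates thus leave no room to decrease $\alpha$, and closing the gap to $8/3$ from above would need a further idea.

\subsection{An Extension to Path Contraction}\label{sec:extension}

The variant in~\cite[Appendix~B]{GK15} maintains a contracted graph, in which a vertex is active if it contains some terminal but not its mate. In each step it takes two closest active vertices, buys a shortest path between them that has no active interior vertex, and contracts the whole path. Steiner vertices and inactive vertices on the path are absorbed.

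Alongside this algorithm, we maintain a clustering with the following property. Every supernode lies within one vertex of the contracted graph, each active vertex contains exactly one active supernode, and inactive vertices contain none. When a path is contracted, we merge only the two active supernodes at its ends. This preserves the property, since the other supernodes on the path are closed under taking mates.

The clusterings form a merging process. Distances in the contracted graph are at most the punctured distances, so step $t$ costs at most $\delta_t$. Theorem~\ref{thm:process} now gives the first half of Theorem~\ref{thm:variants}.

\section{The Timed Greedy Algorithm}\label{sec:timed}

For the timed algorithm of~\cite[Section~4]{GK15}, assume as there that distinct terminals are at distance at least~$1$. Call a supernode \emph{$i$-active} if it contains a terminal $u$ with $\lceil\log_2d(u,\bar u)\rceil\ge i$. The algorithm runs in stages $i=0,1,\dots$. In stage $i$, as long as two $i$-active supernodes are at punctured distance less than $2^{i+1}$, it merges two such supernodes and buys a shortest path between them. A supernode may now be merged after all its demands are met, so we need a variant of Theorem~\ref{thm:process}.

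\begin{theorem}\label{thm:timed}
Let $\C_0,\dots,\C_m$ be clusterings, starting from singletons, each obtained from the previous one by merging two supernodes. Suppose that numbers $\delta_1,\dots,\delta_m$ satisfy (P1)--(P3). Suppose also that, for some $\kappa\ge0$ and all $t$, every unfinished supernode of $\C_{t-1}$ contains a terminal $u$ with $\kappa\,d(u,\bar u)\ge\delta_t$. Then $\sum_t\delta_t\le(\alpha+\kappa)\,\opt$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:process} used only (P1)--(P3), except in the derivation of \eqref{eq:count}. There we now choose from each of the $N_j(s)$ supernodes a terminal $u$ with $\kappa\,d(u,\bar u)>s$. For a closed tree $T$, let $W(T)$ be the largest value of $d(u,\bar u)$ over its terminals. If $T$ has only one $s$-class, then it contains at most one chosen terminal, and it contains none when $s\ge\kappa W(T)$. So \eqref{eq:count} holds with an additional $1$ for every closed tree with $s<\kappa W(T)$. This adds at most $\kappa\sum_TW(T)$ to the final bound, where $T$ ranges over the closed trees of all rounds $j$.

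Charge $W(T)$ to the tree $T^\star$ of $F^\star$ containing a pair that attains it. Then $W(T)\le\cost(T^\star)$. By (I1), all remaining terminals of $T^\star$ lie in $T$ and are deleted with it. Hence $T^\star$ is charged only once, and $\sum_TW(T)\le\opt$.
\end{proof}

\begin{corollary}\label{cor:timed}
If the timed algorithm makes $m_i$ merges in stage $i$, then $\sum_i2^{i+1}m_i\le(8+2\sqrt5)\,\opt$.
\end{corollary}

\begin{proof}
Give each merge in stage $i$ the price $2^i$, so that (P1) holds. At the start of stage $i$, the $i$-active supernodes are at pairwise distance at least $2^i$. For $i=0$ this is our assumption, and for $i>0$ it follows from the stopping rule of the previous stage. By Claim~\ref{clm:mono} it remains true throughout the stage.

A supernode that is unfinished during stage $i$ is merged in some stage $i'\ge i$, so it is $i$-active. This gives (P2). It also shows that such a supernode contains a terminal $u$ with $2\,d(u,\bar u)>2^i$. Finally, $u$ and $\bar u$ share a supernode by the end of stage $\lceil\log_2d(u,\bar u)\rceil$, which gives (P3). Apply Theorem~\ref{thm:timed} with $\kappa=2$, and double the result.
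\end{proof}

A merge in stage $i$ costs less than $2^{i+1}$, so this proves the second half of Theorem~\ref{thm:variants}.

\section{Cost Shares for Steiner Forest}\label{sec:shares}

A cost-sharing method assigns a nonnegative share to each demand pair of an instance. It is \emph{budget-balanced} if the shares always sum to at most $\opt$. It is \emph{$\beta$-strict} for an algorithm if the following holds for every partition $\D_1\cup\D_2$ of the demands: after the algorithm's solution for $\D_1$ is contracted, $\D_2$ can be connected at a cost of at most $\beta$ times the total share of $\D_2$.

Gupta and Kumar~\cite[Section~5.2]{GK15} define shares from a run of the timed algorithm. Each merge in stage $i$ distributes a total of $2^{i+1}/\gamma$ among the demand pairs, where $\gamma=480$. They prove that these shares are $6\gamma$-strict for a timed primal-dual algorithm that is a $96$-approximation.

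Multiply all their shares by $480/(8+2\sqrt5)$. The strictness parameter is divided by the same factor, and by Corollary~\ref{cor:timed} the new shares still sum to at most $\opt$. Since $6(8+2\sqrt5)<75$, we obtain:

\begin{corollary}
Steiner forest has budget-balanced cost shares that are $75$-strict for the timed primal-dual algorithm of~\cite{GK15}.
\end{corollary}

\end{document}
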